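\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{Hypersurface-orthogonal generators and the diagonalization, in
arbitrary coordinates, of vacuum metrics with an orthogonally
transitive $G_2I$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
MacCallum's linear dependence test decides whether a metric with an
orthogonally transitive Abelian group of motions $G_2I$ can be
diagonalized in coordinates two of which are ignorable. For vacuum
metrics whose orbit area has a non-null gradient, the restriction on
the coordinates is removed here. It is proved that if such a metric is
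diagonal in any local coordinates whatever, then, locally on a dense
open set, either it passes the test, and so is static or linearly
polarized, or it belongs to a fixed finite-dimensional family of
analytic solutions of algebraic ordinary differential equations. The
second alternative cannot be omitted. It follows that generic
stationary axisymmetric vacuum fields, and generic waves with two
polarizations, have no orthogonal coordinates. Explicit examples,
among them solutions of Papapetrou, van Stockum and windmill type, are
obtained from H\"older's theorem on the gamma function.

Keywords: orthogonal coordinates, Killing vectors, stationary,
polarization, differential algebra
\end{abstract}

\section{Introduction}

Let a vacuum spacetime admit an orthogonally transitive $G_2I$ with
non-null orbits, and suppose that the area element $\rho$ of the
orbits has a non-null gradient. In canonical coordinates the metric
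has the Lewis form
\begin{equation}\label{lewis}
\dd s^2=\tfrac12\Omega\,(\dd\rho^2-\zeta\,\dd Y^2)+\ell\,\dd\phi^2
+2m\,\dd\phi\,\dd X+\zeta f\,\dd X^2,\qquad f\ell-\zeta m^2=\rho^2,
\end{equation}
where $\zeta=\pm1$, $\rho>0$, and $f$, $m$, $\ell$ and $\Omega\neq0$
depend only on $\rho$ and $Y$. The case $\zeta=-1$, $Y=z$, $X=t$
describes stationary axisymmetric fields. The case $\zeta=1$ describes
cylindrical waves if $\Omega>0$, and Gowdy spacetimes and colliding
plane waves if $\Omega<0$.

Castej\'on-Amenedo and MacCallum (1990) found when such a group has a
hypersurface-orthogonal (HSO) generator. MacCallum (1998) recast their
condition as a linear relation with constant coefficients between $f$,
$m$ and $\ell$, and showed that a relation of this kind has three
possible outcomes. A real linear change of $(\phi,X)$ may remove $m$;
there may be a null Killing vector; or the metric may have the
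`windmill' form, with complex conjugate HSO Killing vectors. His
result needs no field equations, but he counts a metric as
diagonalizable only if two of the diagonalizing coordinates are
ignorable. It therefore leaves open whether a metric that fails the
test could be diagonalized by four functions depending in an arbitrary
way on $\rho$, $Y$, $\phi$ and $X$. The level surfaces of such
functions need not be respected by the group, and their normals need
not be parallel to Killing vectors.

Coordinates in which a metric is diagonal are called orthogonal. In
three dimensions they exist locally for smooth Riemannian metrics
(DeTurck and Yang, 1984) and for analytic metrics of any signature
(Kowalski and Sekizawa, 2013). In four dimensions an analytic metric
can always be put into $2+2$ block form (Grant and Vickers, 2009), but
full diagonalization is an overdetermined problem. The closest earlier
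work known to me is that of Tod (1992), who derived necessary
conditions on the curvature and gave non-diagonalizable examples.
Gauduchon and Moroianu (2020) later excluded the complex and
quaternionic projective spaces. It is sometimes stated that rotation
prevents diagonalization (e.g.\ Garofalo and Meier, 2010), although,
as section 5 shows, this is not always so locally. I know of no
earlier result that decides the question for the general solution of
the form (\ref{lewis}).

In section 2 I state that for vacuum metrics the linear test remains
necessary, as well as sufficient, when all coordinates are admitted,
apart from a finite-dimensional family of exceptions. The reason is
that a diagonal perturbation can carry a short gravitational wave only
if some component of the wave vector vanishes. Perturbations that
preserve the $G_2I$ have just two possible wave directions. So either
one of the orthogonal coordinates is specially placed with respect to
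one of these directions, or there is no room for a free function. The
special position is analysed in section 3. Section 4 turns the
argument about waves into a proof, using differential algebra, and
section 5 gives consequences and examples. The use of characteristic
varieties to study orthogonal coordinates goes back to DeTurck and
Yang (see also Bryant et al., 1991); here they are applied to the
orthogonality conditions and the field equations together.

\section{The criterion in arbitrary coordinates}

\noindent{\bf Theorem.} {\em There are an integer $N$ and a non-zero
real polynomial $P$ in $N+3$ variables, both independent of the
metric, with the following property. Suppose that a smooth vacuum
metric {\rm(\ref{lewis})} has smooth orthogonal coordinates on an open
set $\cU$. Then each point of a dense open subset of $\cU$ has a
neighbourhood in which either

\smallskip\noindent
{\rm(a)} a real linear transformation of $(\phi,X)$ with constant
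coefficients makes $m=0$, so that the $G_2I$ has two orthogonal
non-null HSO generators, or

\smallskip\noindent
{\rm(b)} the functions $f$, $m$, $\ell$, $\Omega$ are analytic, and
together with their derivatives of all orders they generate a field of
transcendence degree at most $N$ over $\C(\rho,Y)$. Each of these
functions, $F$ say, satisfies
\begin{equation}\label{ode}
P(\rho,Y,F,\partial_YF,\dots,\partial_Y^NF)=0,\qquad
P(\rho,Y,F,\partial_\rho F,\dots,\partial_\rho^NF)=0 .
\end{equation}}

\noindent{\bf Remark.} Alternative (a) is the first of MacCallum's
three cases, and it is of course sufficient for diagonalizability.
Alternative (b) is finite-dimensional in a precise sense. The proof
shows that, for every $n$, the coordinates $(\rho,Y)$ and the
derivatives of the metric functions up to order $n$ lie on an
algebraic variety of dimension at most $N+2$, the same for all the
exceptional solutions. By comparison, the general solution
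(\ref{lewis}) contains four free functions of one variable, and the
general solution of type (a) contains two.
\medskip

The proof occupies the rest of this section and the next two. Put
\[
u=\tfrac12(\rho+\sqrt\zeta\,Y),\qquad v=\tfrac12(\rho-\sqrt\zeta\,Y),
\qquad (y^1,y^2)=(\phi,X),
\]
so that $\rho=u+v$, and $u$ and $v$ are complex conjugates if
$\zeta=-1$. Subscripts $u$ and $v$ on functions denote derivatives,
and $\partial_i=\partial/\partial y^i$. The metric is
\begin{equation}\label{null}
g=2\Omega\,\dd u\,\dd v+\rho\,\gamma_{ij}\,\dd y^i\dd y^j,\qquad
\det\gamma=\zeta,\qquad \partial_i\gamma=0,\qquad\partial_i\Omega=0 .
\end{equation}
On symmetric $2\times2$ matrices, use the constant symmetric bilinear
form with $\ip AA=-\zeta\det A$. Then $\ip\gamma\gamma=-1$. The vacuum
equations (see Belinskii and Zakharov, 1978) are
\begin{gather}
\gamma_{uv}=\ip{\gamma_u}{\gamma_v}\gamma
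-\frac{\gamma_u+\gamma_v}{2\rho},\label{wave}\\
\frac{2\rho\,\Omega_u}{\Omega}=\rho^2\ip{\gamma_u}{\gamma_u}-1,\qquad
\frac{2\rho\,\Omega_v}{\Omega}=\rho^2\ip{\gamma_v}{\gamma_v}-1 .
\label{constr}
\end{gather}
Four functions $x^0,\dots,x^3$ of $(u,v,y^1,y^2)$ are orthogonal
coordinates if their Jacobian $J$ is non-zero and
\begin{equation}\label{orth}
g^{-1}(\dd x^a,\dd x^b)\equiv
\frac{x^a_ux^b_v+x^a_vx^b_u}{\Omega}
+\frac{\gamma^{ij}\,\partial_ix^a\,\partial_jx^b}{\rho}=0
\qquad(a\neq b),
\end{equation}
where $\gamma^{ij}$ is the inverse of $\gamma_{ij}$. No $\dd x^a$ can
then be null. Since $\nabla u=\Omega^{-1}\partial_v$, the component of
$\dd u$ along $\dd x^a$ vanishes exactly when $x^a_v=0$. As $\dd u$ is
null, this happens for at most two values of $a$.

It is convenient to treat these equations algebraically first. By a
{\em solution field} I mean a field $K\supset\C(u,v)$ with commuting
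derivations $\partial_u,\partial_v,\partial_1,\partial_2$, acting on
$\C(u,v)$ in the usual way, which is generated over $\C(u,v)$ by
elements $\gamma_{ij}$, $\Omega$, $x^a$ and their derivatives, where
(\ref{null})--(\ref{orth}) hold and $\Omega J\neq0$. Tensor
calculations make sense in $K$. I adjoin finitely many square roots
when they are needed; the derivations extend uniquely, and no
transcendence degree changes. Smooth solutions are recovered at the
end of section 4.

\section{Coordinates constant along the rays}

Suppose that one of the coordinates, $x$, has $x_v=0$, so that it is
constant along the rays of $u$. Let $\alpha_i=\partial_ix$. Then
$\alpha_v=0$, and
$\gamma^{ij}\alpha_i\alpha_j=\rho\,g^{-1}(\dd x,\dd x)\neq0$. We can
therefore choose covectors $\eps_1$, $\eps_2$ in the orbits, with dual
vectors $E_1$, $E_2$, such that $\eps_1$ is a multiple of $\alpha$ and
\[
\gamma=\eps_1^2+\eps_2^2 .
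\]
Define
\[
e=\eps_1^2-\eps_2^2,\qquad e'=\eps_1\otimes\eps_2+\eps_2\otimes\eps_1 .
\]
These are orthogonal to $\gamma$ and to each other, and
$\ip ee=\ip{e'}{e'}=1$. Because $\det\gamma$ is constant, each
derivation $\partial$ acts as
\begin{equation}\label{eps}
\partial\eps_1=r\eps_1+p\eps_2,\qquad\partial\eps_2=q\eps_1-r\eps_2
\end{equation}
for some $p$, $q$, $r$ depending on $\partial$. Hence
\begin{equation}\label{frame}
\begin{aligned}
\partial\gamma&=2r\,e+(p+q)\,e',\\
\partial e&=2r\,\gamma+(p-q)\,e',\\
\partial e'&=(p+q)\,\gamma-(p-q)\,e .
\end{aligned}
\end{equation}
For $\partial=\partial_v$ we have $p=0$, since $\alpha_v=0$. Writing
$\omega$ for the value of $p-q$ when $\partial=\partial_u$, we obtain
\begin{equation}\label{uv}
\begin{aligned}
\gamma_v&=\lambda e+\lambda'e', & e_v&=\lambda\gamma-\lambda'e', &
e'_v&=\lambda'(\gamma+e),\\
\gamma_u&=\mu e+\mu'e', & e_u&=\mu\gamma+\omega e', &
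e'_u&=\mu'\gamma-\omega e,
\end{aligned}
\end{equation}
which defines $\lambda,\lambda',\mu,\mu'$. (Primes are labels, not
derivatives.) I call $K$ {\em aligned} if there is such a coordinate
$x$ for which $\lambda'=\mu'=0$, or if the same holds with $u$ and $v$
exchanged. These are polynomial conditions on the unknowns, since they
say that $\gamma_u$ and $\gamma_v$ vanish on the pair of vectors
$\gamma^{ij}\alpha_j$ and $(\alpha_2,-\alpha_1)$.
\medskip

\noindent{\bf Lemma 1.} {\em Let $x$ be a coordinate with $x_v=0$ in a
solution field.

\smallskip\noindent
{\rm(i)} If $\lambda'=0$ and $\mu'\neq0$, then $\lambda\neq0$ and
$\rho^2\ip{\gamma_u}{\gamma_v}=\frac14$.

\smallskip\noindent
{\rm(ii)} If a second coordinate $\tilde x$ has $\tilde x_v=0$, then
$\lambda'=\mu'=0$.}
\medskip

\noindent{\bf Proof.} Suppose $\lambda'=0$. Computing $\gamma_{uv}$ in
two ways from (\ref{uv}) and comparing with (\ref{wave}) gives
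\begin{equation}\label{comp}
\lambda_u=\mu_v=-\frac{\lambda+\mu}{2\rho},\qquad
\lambda\omega=\mu'_v=-\frac{\mu'}{2\rho}.
\end{equation}
Equating the $e'$ components of the two expressions for $e_{uv}$ gives
$\omega_v=\lambda\mu'$.

Now let $\mu'\neq0$, so that $\lambda\neq0$ by (\ref{comp}), and put
$S=\rho\lambda$, $T=\rho\mu$. Then $\omega=-\mu'/(2S)$, and the
equations just found become
\begin{equation}\label{ST}
\rho S_v=2S^3-\tfrac12S,\qquad \rho S_u=\tfrac12(S-T),\qquad
\rho T_v=\tfrac12(T-S).
\end{equation}
Apply the identity
$[\rho\partial_u,\rho\partial_v]=\rho\partial_v-\rho\partial_u$ to
$S$. The result is
\[
2S^3-3S^2T+\tfrac14S-\tfrac12(S-T)=2S^3-\tfrac12S-\tfrac12(S-T).
\]
Thus $ST=\frac14$, which proves (i).

For (ii), equation (\ref{orth}) shows that the orbit parts of $\dd x$
and $\dd\tilde x$ are orthogonal, so they are $A\eps_1$ and $B\eps_2$
with $AB\neq0$. Both are independent of $v$. Hence $p=q=0$ for
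$\partial_v$, and $\lambda'=0$. Suppose that $\mu'\neq0$. Then
$\lambda\neq0$, and since $\lambda^2=\ip{\gamma_v}{\gamma_v}$ and
$e=\gamma_v/\lambda$, the matrix $e$ is independent of the $y^i$. By
(\ref{frame}) and (\ref{eps}), so are the components of $\eps_1$,
$\eps_2$, $E_1$ and $E_2$.

The gradients of $x$ and $\tilde x$ are non-zero multiples of
\[
Z_1=E_1+w\chi_1\partial_v,\qquad Z_2=E_2+w\chi_2\partial_v,
\]
where $w=\rho/\Omega$, $\chi_1=x_u/A$ and $\chi_2=\tilde x_u/B$. From
(\ref{eps}) and the vanishing of $(A\eps_1)_v$ and $(B\eps_2)_v$,
\[
E_{1,v}=-\tfrac12\lambda E_1,\quad E_{2,v}=\tfrac12\lambda E_2,\quad
\chi_{1,v}=\tfrac12\lambda\chi_1,\quad
\chi_{2,v}=-\tfrac12\lambda\chi_2 .
\]
Moreover $E_2A=E_2E_1x=E_1E_2x=0$, and similarly $E_1B=0$. With $p$
and $q$ now taken for $\partial_u$, we have
$E_2(x_u)=(A\eps_1)_u(E_2)=Ap$ and $E_1(\tilde x_u)=Bq$. Therefore
$E_2\chi_1=p$ and $E_1\chi_2=q$, and
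\[
[Z_1,Z_2]=\tfrac12w\lambda\,(\chi_2Z_1+\chi_1Z_2)
-w\,(\omega+2w\lambda\chi_1\chi_2)\,\partial_v .
\]
The vectors $Z_1$ and $Z_2$ span the annihilator of the other two
coordinates, so their commutator lies in their span. Hence
$\omega=-2w\lambda\chi_1\chi_2$, that is,
\[
\mu'\Omega/S^2=4\chi_1\chi_2 .
\]
The right side is independent of $v$. By (\ref{comp}), (\ref{constr})
and (\ref{ST}), $\rho$ times the logarithmic $v$-derivative of the
left side is
\[
-\tfrac12+\tfrac12(S^2-1)-(4S^2-1)=-\tfrac72S^2\neq0 .
\]
This contradiction completes the proof.
\medskip

The situation in (i) does arise for the metric functions. For example,
the vacuum solution of Wainwright and Marshman (1979), which contains
an arbitrary function of $u$, has $S=T=\frac12$. The condition
$\lambda'=0$ is thus not enough by itself to give linear polarization,
and such solutions have to be allowed for in the next section.

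\section{Linearization and finiteness}

I use the following standard facts. Let $K$ be a solution field, and
let $\cD$ be the ring of linear differential operators in the four
derivations with coefficients in $K$. Filtered by order, $\cD$ has as
its graded ring the polynomial ring $K[k_u,k_v,k_1,k_2]$ of symbols.

First, let $M$ be the $K$-vector space of K\"ahler differentials of
$K$ over $\C(u,v)$, with universal derivation $\delta:K\to M$. It is a
$\cD$-module in which $\partial\,\delta F=\delta\,\partial F$, and
elements of $K$ are algebraically independent over $\C(u,v)$ if and
only if their differentials are linearly independent over $K$
(Johnson, 1969). One may think of $\delta F$ as the general linearized
perturbation of $F$.

Second, if integer weights are assigned to a finite set of generators
of a $\cD$-module, the order of operators induces a filtration of that
module. The support of the associated graded module is called the
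characteristic variety. It is closed and conical, it does not depend
on the generators or the weights, and the characteristic variety of a
submodule is contained in that of the whole module (Hotta, Takeuchi
and Tanisaki, 2008, Appendix D).
\medskip

\noindent{\bf Lemma 2.} {\em If a solution field is not aligned, then
the subfield $K_0$ generated over $\C(u,v)$ by $\gamma_{ij}$, $\Omega$
and all their derivatives has finite transcendence degree over
$\C(u,v)$.}
\medskip

\noindent{\bf Proof.} Write $\theta=\delta\gamma$. The module $M$ is
generated by the components of $\theta$ and by $\delta\Omega$, to
which I give weight $0$, together with the $\delta x^a$, to which I
give weight $-1$. Let $M_j$ be the resulting filtration and $\cG$ the
graded module. Classes in $\cG$ are denoted by square brackets.
Applying $\delta$ to (\ref{null})--(\ref{constr}) gives
\begin{gather}
\ip\gamma\theta=0,\qquad\partial_i\theta=0,\qquad
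\partial_i\delta\Omega=0,\qquad
\partial_u(\delta\Omega/\Omega)=\rho\ip{\gamma_u}{\theta_u},\label{lin1}\\
\theta_{uv}=\bigl(\ip{\theta_u}{\gamma_v}+\ip{\gamma_u}{\theta_v}\bigr)\gamma
-\frac{\theta_u+\theta_v}{2\rho}+\ip{\gamma_u}{\gamma_v}\theta .\label{lin2}
\end{gather}
In particular $k_1$, $k_2$ and $k_uk_v$ annihilate $[\theta]$ and
$[\delta\Omega]$. The directions $\dd u$ and $\dd v$ correspond to the
prime ideals
\[
\fp=(k_v,k_1,k_2),\qquad\fq=(k_u,k_1,k_2).
\]
The main step is to show that the localization $\cG_\fp$ is zero.

Let $L=\cG_\fp/\fp\cG_\fp$, a vector space over $K(k_u)$. By
(\ref{lin1}), in $L$ we have
\begin{equation}\label{dOm}
[\delta\Omega]=\rho\Omega\ip{\gamma_u}{[\theta]} .
\end{equation}
Consider the following tensors with components in $L$: the perturbation
$h=2[\delta\Omega]\,\dd u\,\dd v+\rho[\theta]$ of the metric, the
one-form $\eta$ defined by $\eta(\nabla x^a)=[\delta x^a]$, and
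\begin{equation}\label{htilde}
\tilde h=h-k_u\,(\dd u\otimes\eta+\eta\otimes\dd u).
\end{equation}
The linearization of (\ref{orth}) says precisely that $\tilde h$ is
diagonal in the coordinates $x^a$. Thus
$\tilde h(\nabla x^a,\cdot)=h_a\,\dd x^a$ for some $h_a\in L$, with no
summation. Since $\dd u$ is null and $\theta$ is trace-free, each of
the two terms in (\ref{htilde}), contracted with $\nabla u$, gives
half its trace times $\dd u$. Therefore
\begin{equation}\label{TT}
(h_a-\tau)\,x^a_v=0\quad\mbox{for each }a,\qquad
\mbox{where }\ 2\tau=\sum_ah_a .
\end{equation}
Note also that the restriction of $\tilde h$ to the orbits is
$\rho[\theta]$. By Lemma 1(ii), at most one of the $x^a_v$ is zero,
which leaves two cases.

If no $x^a_v$ is zero, then every $h_a$ equals $\tau$, so
$2\tau=4\tau$ and $\tilde h=0$. It follows in turn that $[\theta]$,
$[\delta\Omega]$ and $\eta$ vanish. Thus $L=0$, and $\cG_\fp=0$ by
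Nakayama's lemma.

Suppose instead that $x^3_v=0$, the other three being non-zero, and
use the frame of section 3 with $x=x^3$. Now (\ref{TT}) gives
$h_0=h_1=h_2=\tau$ and $h_3=-\tau$, so
\[
\tilde h=\tau\left(g-\frac{2\,\dd x\otimes\dd x}{g^{-1}(\dd x,\dd x)}\right).
\]
Restricting to the orbits, we find that in $L$
\begin{equation}\label{pol}
[\theta]=\tau(\gamma-2\eps_1^2)=-\tau e .
\end{equation}
By (\ref{dOm}) and (\ref{htilde}), $[\delta\Omega]$ and the components
of $\eta$ are also multiples of $\tau$. Nakayama's lemma shows that
$\cG_\fp$ is generated by $[\ip e\theta]$. This element is annihilated
by $\fp$, because $k_u$ is invertible in the localization. Hence
$\cG_\fp=L$, and it remains to prove that $\tau=0$.

The next step is an algebraic form of the law that polarization is
parallel along the rays. Let $\theta'=\ip{e'}\theta\in M_0$. By
(\ref{pol}) its class vanishes in $\cG_\fp$. So there is an operator
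$Q\in\cD$, of order $n$ say, whose symbol $\sigma$ is not in $\fp$,
such that $Q\theta'\in M_{n-1}$. With $W=\partial_u\partial_v$, we have
\begin{equation}\label{commute}
QW\theta'=W(Q\theta')-(WQ-QW)\theta' .
\end{equation}
Both terms on the right lie in $M_{n+1}$. In degree $n+1$, the class
of the first is a multiple of $k_uk_v$ and the class of the second is
a multiple of $[\theta']$, so both vanish in $L$. On the other hand,
(\ref{lin2}) and $\ip{e'}\gamma=0$ give
\[
W\theta'\equiv\ip{e'_v}{\theta_u}+\ip{e'_u}{\theta_v}
-\frac{\ip{e'}{\theta_u+\theta_v}}{2\rho}\pmod{M_0}.
\]
Thus $W\theta'\in M_1$, and by (\ref{uv}) and (\ref{pol}) its class in
$L$ is $-k_u\lambda'\tau$. Equation (\ref{commute}) now gives
$\sigma k_u\lambda'\tau=0$. Consequently either $\tau=0$ or
$\lambda'=0$.

If $\lambda'=0$, then $\mu'\neq0$, since $K$ is not aligned, and Lemma
1(i) applies. Acting with $\delta$ on
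$\rho^2\ip{\gamma_u}{\gamma_v}=\frac14$ gives
$\ip{\theta_u}{\gamma_v}+\ip{\gamma_u}{\theta_v}=0$. In $L$ this reads
$k_u\lambda\tau=0$, with $\lambda\neq0$, so again $\tau=0$.

We have shown that $\cG_\fp=0$ in all cases, and by symmetry
$\cG_\fq=0$. Let $M'\subset M$ be the $\cD$-submodule generated by
$\theta$ and $\delta\Omega$. By (\ref{lin1}) and (\ref{lin2}), its
characteristic variety lies in the set $k_1=k_2=k_uk_v=0$, which is
the union of the two lines defined by $\fp$ and $\fq$. It also lies in
the characteristic variety of $M$, which contains neither line. Being
closed and conical, it is contained in the origin. The graded module
of $M'$, and hence $M'$ itself, is therefore finite-dimensional over
$K$. But $M'$ is the span of $\delta K_0$, so its dimension is the
transcendence degree of $K_0$. This proves the lemma.
\medskip

\noindent{\bf Proof of the Theorem.} Fix $\zeta$, and let $R$ be the
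ring of differential polynomials over $\C(u,v)=\C(\rho,Y)$ in the
unknowns $\gamma_{ij}$, $\Omega$, $x^a$. Equations
(\ref{null})--(\ref{orth}), with denominators cleared, generate a
differential ideal. By the Ritt--Raudenbush theorem (Kolchin, 1973,
Chapter III), its radical is an intersection of finitely many prime
differential ideals. Let $I_1,\dots,I_s$ be those that do not contain
$\Omega J$. The field of fractions of each $R/I_j$ is a solution
field.

Let $N\geq1$ be an upper bound for the transcendence degrees given by
Lemma 2 for the non-aligned fields among these, for both values of
$\zeta$. In each such field, if $F$ is one of $f,m,\ell,\Omega$ and
$\partial$ is $\partial_\rho$ or $\partial_Y$, the $N+1$ elements
$F,\partial F,\dots,\partial^NF$ satisfy a non-zero polynomial
relation with coefficients in $\C[\rho,Y]$. Let $P$ be the product of
all these polynomials and their complex conjugates.

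Now take a smooth solution with orthogonal coordinates on $\cU$.
Taylor expansion at a point of $\cU$ defines a homomorphism from $R$
to the field of fractions of a ring of formal power series. Its kernel
is a prime differential ideal that contains the equations but not
$\Omega J$, so it contains some $I_j$. Let $\cU_j$ be the set of
points at which it contains $I_j$. This is the common zero set of the
elements of $I_j$ with coefficients in $\C[\rho,Y]$, evaluated on the
solution, and so it is closed. The finitely many $\cU_j$ cover $\cU$,
and hence the union of their interiors is dense. In the interior of
$\cU_j$, all the relations in $I_j$ hold identically.

Suppose first that the $j$th field is aligned, say with $x_v=0$. The
coordinate $x$ is now a real function, so $\eps_1$, $\eps_2$ and $e'$
are multiples of real tensors. Equations (\ref{uv}) and (\ref{comp})
hold for the smooth solution with $\lambda'=\mu'=0$, and we use them
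at fixed $y^i$. Where $\lambda\neq0$ they give $\omega=0$, so
$e'_u=e'_v=0$. The equation $\ip{e'}\gamma=0$ is then a linear
relation with constant coefficients. It says that $\gamma$ is diagonal
in the constant real basis formed by the directions of $E_1$ and $E_2$
at any one point, which is (a). On an open set where $\lambda=0$,
equation (\ref{comp}) gives $\mu=0$, so $\gamma$ is constant and (a)
again holds. These two possibilities cover a dense open set.

Suppose finally that the $j$th field is not aligned. Then (\ref{ode})
holds, and this implies that $F$ is analytic on a dense open set, as
follows. Given any open subset, take a non-zero polynomial relation
between $\rho$, $Y$, $F$ and the $Y$-derivatives of $F$ that holds on
some smaller open set, and that has least order, and then least
degree, among all such relations. Its derivative with respect to the
highest derivative of $F$ does not vanish identically there. After
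shrinking the set, we can therefore express some $\partial_Y^nF$
analytically in terms of $\rho$, $Y$ and the lower $Y$-derivatives.
Shrinking again, we do the same for some $\partial_\rho^{n'}F$. The
finitely many functions $\partial_\rho^i\partial_Y^kF$ with $i<n'$ and
$k<n$ then have first derivatives that are analytic functions of these
functions and of $(\rho,Y)$. They are therefore analytic. (If $n$ or
$n'$ is zero, analyticity is immediate.)

On a connected open set where the metric functions are analytic, they
and their derivatives generate an integral domain over $\C(\rho,Y)$.
It is a quotient of the corresponding subring of $K_0$, so its
transcendence degree is at most $N$. This gives (b). The varieties
mentioned in the Remark are those cut out, for the non-aligned fields,
by the elements of $I_j$ that involve only $\rho$, $Y$ and derivatives
of the metric functions up to the given order. This completes the
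proof.

\section{Consequences and examples}

The first consequence is that non-diagonalizability is generic.
\medskip

\noindent{\bf Corollary 1.} {\em A vacuum metric {\rm(\ref{lewis})}
has no orthogonal coordinates near a point at which $\gamma_\rho$ and
$\gamma_Y$ are linearly independent and
$P(\rho,Y,f,\partial_Yf,\dots,\partial_Y^Nf)\neq0$.}
\medskip

Indeed, both conditions persist near the point. The first excludes
(a), in which $\gamma$ is confined to a curve, and the second excludes
(b). Now $\gamma$ and $\gamma_\rho$ can be prescribed freely, subject
to $\det\gamma=\zeta$, as analytic Cauchy data for (\ref{wave}) on a
line of constant $\rho$, after which $\Omega$ follows from
(\ref{constr}) by quadrature. The two conditions therefore hold on an
open dense set of $N$-jets of solutions. For an analytic solution on a
connected domain, either of (a) and (\ref{ode}) holds everywhere if it
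holds on an open set. The conditions at a single point then exclude
orthogonal coordinates everywhere.

For waves, the Theorem gives at once a class in which the linear test
has no exceptions.
\medskip

\noindent{\bf Corollary 2.} {\em Let $\zeta=1$, and suppose that a
smooth vacuum metric {\rm(\ref{lewis})} is not analytic, in these
coordinates, on any open set. Then it has orthogonal coordinates near
each point of some dense open set if and only if it is linearly
polarized, in the sense of {\rm(a)}, near each point of some dense
open set.}
\medskip

In the stationary case there is a corresponding test in terms of the
values on the axis.
\medskip

\noindent{\bf Corollary 3.} {\em Let $\zeta=-1$ and let the vacuum
metric {\rm(\ref{lewis})} be given on a connected domain. Suppose that
$f$ extends smoothly to a segment of the axis $\rho=0$, and that
$f(0,z)$ satisfies no non-trivial polynomial differential equation
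with coefficients in $\C[z]$. Then the metric has orthogonal
coordinates near some point if and only if {\rm(a)} holds throughout
the domain, in which case it is locally static.}
\medskip

\noindent{\bf Proof.} For $\zeta=-1$ equation (\ref{wave}) is an
analytic elliptic system, so its smooth solutions are analytic
(Morrey, 1958). If orthogonal coordinates exist somewhere, then (a) or
(\ref{ode}) holds on the whole domain. In the latter case, divide $P$
by the highest power of $\rho$ that it contains as a factor, and let
$\rho\to0$. This gives a non-trivial equation
\begin{equation}\label{axis}
P_0(z,f,\partial_zf,\dots,\partial_z^Nf)=0
\end{equation}
on the axis, contrary to hypothesis. In case (a) the orbits are
timelike, so one of the two HSO generators is timelike. The converse
is immediate.
\medskip

Equation (\ref{axis}) also restricts isolated sources. Suppose that
$f(0,z)=1+\sum_{n\geq1}c_nz^{-n}$ for large $z$. Substitution in
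(\ref{axis}) gives a Laurent series whose coefficients are polynomials
in the $c_n$. These polynomials are not all zero, since finite sums of
the stated form can have any prescribed $N$-jet at a point $z\neq0$.
Thus a field that is diagonalizable somewhere, but is not of type (a),
must satisfy a fixed non-trivial polynomial condition on finitely many
of the $c_n$.

Explicit examples can be given without knowing $P$. On $z>0$, take the
axisymmetric harmonic function
\begin{equation}\label{U}
U=\sum_{n=0}^\infty\frac{z+n}{(\rho^2+(z+n)^2)^{3/2}},\qquad
U(0,z)=\frac{\dd^2}{\dd z^2}\log\Gamma(z).
\end{equation}
H\"older (1887) proved that $\Gamma$ satisfies no polynomial
differential equation over $\C(z)$. The property of satisfying such an
equation is preserved by integration and by composition with
elementary functions and their inverses. Hence none of $U$,
${\rm sech}\,U$ and $\cos U$, restricted to the axis, has it.

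Consider first the solution of Papapetrou's (1953) class with
\[
f={\rm sech}\,U,\qquad m=-fA,\qquad\ell=\rho^2/f-fA^2,
\]
where $A_\rho=\rho U_z$, $A_z=-\rho U_\rho$ and $A=0$ on the axis.
Near the axis $A=\frac12\rho^2U_z+O(\rho^4)$. In a relation
$b_1f+b_2m+b_3\ell=0$ with constant coefficients, the terms of order
$\rho^0$ give $b_1=0$, and those of order $\rho^2$ give
$b_2(\tanh U)_z=2b_3$ on the axis. Since $\tanh U(0,z)$ is bounded and
not constant on $z>0$, we get $b_2=b_3=0$. So (a) fails, and by
Corollary 3 this stationary axisymmetric vacuum metric has no
orthogonal coordinates near any of its points.

MacCallum's other two cases are represented by the solutions of van
Stockum (1937) and Lewis (1932),
\begin{equation}\label{others}
\gamma=\begin{pmatrix}U&1\\1&0\end{pmatrix},\qquad
\gamma=\begin{pmatrix}\cos U&\sin U\\ \sin U&-\cos U\end{pmatrix},
\end{equation}
which satisfy (\ref{wave}) with $\zeta=-1$ for any axisymmetric
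harmonic $U$. The first has a null Killing vector, and the second is
of windmill form. The norm $\ip{\gamma_U}{\gamma_U}$ of the derivative
with respect to $U$ is $0$ and $-1$ respectively, whereas in case (a)
every non-zero derivative of $\gamma$ with respect to a real variable
has positive norm. So (a) fails unless $U$ is constant. With the
choice (\ref{U}), alternative (b) fails too, by the argument of
Corollary 3 applied to $\ell/\rho$. Thus the null and windmill cases
cannot in general be diagonalized by any real transformation of
coordinates.

Lastly, alternative (b) cannot be removed from the Theorem. Let the
metric be independent of $Y$, and let $G=\rho\gamma$. At one point,
choose a real orthonormal coframe $\alpha^a_i\,\dd y^i+c^a\dd\rho$,
$a=1,2,3$, for the three-metric $\frac12\Omega\,\dd\rho^2+G$, with
every $c^a\neq0$. Keep the $\alpha^a_i$ constant, and for $a\neq b$
put
\[
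C^{ab}(\rho)=-\tfrac12\Omega\,G^{ij}\alpha^a_i\alpha^b_j .
\]
At the chosen point $C^{ab}=c^ac^b\neq0$. These three equations can
therefore be solved nearby for real functions $c^a(\rho)$, by taking
\[
(c^1)^2=C^{12}C^{13}/C^{23},\qquad c^2=C^{12}/c^1,\qquad c^3=C^{13}/c^1 .
\]
Then $Y$ and the three functions $\alpha^a_iy^i+\int c^a\,\dd\rho$ are
orthogonal coordinates. This is an explicit instance of the
diagonalization of three-metrics. It applies to (\ref{others}) with
$U=\kappa\log\rho$, for any constant $\kappa\neq0$. These stationary
cylindrical solutions are therefore diagonalizable in real
coordinates, although they are not of type (a).

\section{Concluding remarks}

For vacuum metrics of the form (\ref{lewis}), admitting arbitrary
coordinates enlarges the class picked out by MacCallum's test, but
only by a finite-dimensional family. Outside that family, the
existence of orthogonal coordinates is equivalent to the existence of
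two HSO generators of the $G_2I$. The obstruction is local, so it is
unaffected by topological identifications in the orbits.

The proof does not determine the exceptional family. The integer $N$
and the polynomial $P$ come from a decomposition into prime
differential ideals that I have not computed. In particular the
Theorem does not decide whether the Kerr metric, whose components are
algebraic functions of $\rho$ and $z$, has orthogonal coordinates. I
have also not treated a cosmological constant, matter, or groups that
are not orthogonally transitive. In those cases Lemma 1, which uses
the detailed form of the field equations, would have to be
reconsidered.

\section*{References}
\begin{list}{}{\leftmargin 1.5pc\itemindent-1.5pc\itemsep 0pt\small}
\item Belinskii V A and Zakharov V E (1978). Integration of the
Einstein equations by means of the inverse scattering problem
technique and construction of exact soliton solutions. {\em Sov.\
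Phys.\ JETP} {\bf 48}, 985.
\item Bryant R L, Chern S S, Gardner R B, Goldschmidt H L and
Griffiths P A (1991). {\em Exterior Differential Systems}. Springer.
\item Castej\'on-Amenedo J and MacCallum M A H (1990). {\em Gen.\
Rel.\ Grav.} {\bf 22}, 393.
\item DeTurck D M and Yang D (1984). Existence of elastic deformations
with prescribed principal strains and triply orthogonal systems. {\em
Duke Math.\ J.} {\bf 51}, 243.
\item Garofalo D and Meier D L (2010). Misconceptions about general
relativity in theoretical black hole astrophysics. arXiv:1004.1600.
\item Gauduchon P and Moroianu A (2020). Non-existence of orthogonal
coordinates on the complex and quaternionic projective spaces. {\em
J.\ Geom.\ Phys.} {\bf 155}, 103770.
\item Grant J D E and Vickers J A (2009). Block diagonalization of
four-dimensional metrics. {\em Class.\ Quantum Grav.} {\bf 26}, 235014.
\item H\"older O (1887). Ueber die Eigenschaft der Gammafunction
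keiner algebraischen Differentialgleichung zu gen\"ugen. {\em Math.\
Ann.} {\bf 28}, 1.
\item Hotta R, Takeuchi K and Tanisaki T (2008). {\em D-Modules,
Perverse Sheaves, and Representation Theory}. Birkh\"auser.
\item Johnson J (1969). K\"ahler differentials and differential
algebra. {\em Ann.\ of Math.} {\bf 89}, 92.
\item Kolchin E R (1973). {\em Differential Algebra and Algebraic
Groups}. Academic Press.
\item Kowalski O and Sekizawa M (2013). Diagonalization of
three-dimensional pseudo-Riemannian metrics. {\em J.\ Geom.\ Phys.}
{\bf 74}, 251.
\item Lewis T (1932). Some special solutions of the equations of
axially symmetric gravitational fields. {\em Proc.\ R.\ Soc.\ Lond.\
A} {\bf 136}, 176.
\item MacCallum M A H (1998). Hypersurface-orthogonal generators of an
orthogonally transitive $G_2I$, topological identifications, and
axially and cylindrically symmetric spacetimes. {\em Gen.\ Rel.\
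Grav.} {\bf 30}, 131.
\item Morrey C B (1958). On the analyticity of the solutions of
analytic non-linear elliptic systems of partial differential
equations, I. {\em Amer.\ J.\ Math.} {\bf 80}, 198.
\item Papapetrou A (1953). Eine rotationssymmetrische L\"osung in der
allgemeinen Relativit\"atstheorie. {\em Ann.\ Physik} {\bf 12}, 309.
\item Tod K P (1992). On choosing coordinates to diagonalize the
metric. {\em Class.\ Quantum Grav.} {\bf 9}, 1693.
\item van Stockum W J (1937). The gravitational field of a
distribution of particles rotating about an axis of symmetry. {\em
Proc.\ R.\ Soc.\ Edinburgh} {\bf 57}, 135.
\item Wainwright J and Marshman B J (1979). Some exact cosmological
models with gravitational waves. {\em Phys.\ Lett.\ A} {\bf 72}, 275.
\end{list}

\end{document}
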